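\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,
  citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cl}{cl}
\newcommand{\F}{\mathbf F}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\AB}{\textup{AB5}\ensuremath{^*}}

\title[Normalizations of divisorial domains]{A Mori--Nagata theorem for divisorial domains and the structure of linearly compact domains}
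\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom
\begin{abstract}
We prove that the normalization of every divisorial domain is locally the
preimage, in a local Krull domain, of a valuation ring of the residue field.
We deduce a structure theorem for linearly compact domains and classify the
integrally closed ones. Examples show that the Krull domain need be neither
Noetherian nor finite-dimensional.
\end{abstract}
\maketitle

\section{The normalization problem and its status in the literature}

Rings are commutative. Let \(R\) be a domain, \(K\) its fraction field and
\(\overline R\) its normalization. For submodules \(U,V\subseteq K\), put
\((U:V)=\{z\in K\mid zV\subseteq U\}\). One calls \(R\) \emph{divisorial} if
\((R:(R:I))=I\) for all nonzero ideals \(I\). A prime \(Q\) of a domain \(T\) is
\emph{divided} if \(Q=QT_Q\). In that case \(T\) is the preimage in \(T_Q\) of
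the subring \(T/Q\) of its residue field. Fields count as valuation domains and
as Krull domains.

Heinzer \cite{Heinzer} determined the integrally closed divisorial domains in
1968, and asked whether the normalization of an arbitrary divisorial domain is
Pr\"ufer, that is, locally a valuation domain. This holds in the Noetherian
case. For later work on these domains and on the question, see
\cite{BS,Bazzoni,GHP}. In 2026 Tran \cite{Tran} found a divisorial domain with
normalization \(k[[x,y]]\). His example leaves open what the normalization of a
divisorial domain looks like in general.

Our answer uses only a lattice condition. A module \(M\) is \AB{} if
\[
   N+\bigcap_i M_i=\bigcap_i\,(N+M_i)
\]
for every submodule \(N\) and every downward directed family of submodules
\(M_i\). Consider domains with the following property.
\begin{equation}\label{eq:star}
   R/cR\ \text{ is \AB{} for every nonzero } c\in R. \tag{$*$}
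\end{equation}
Bazzoni \cite{Bazzoni} proved that a local domain other than a field is
divisorial exactly when it satisfies \eqref{eq:star} and \(K/R\) has simple
essential socle. We need only that every divisorial domain satisfies
\eqref{eq:star}. This holds because \(I\mapsto(R:I)\) is an anti-automorphism of
the lattice of nonzero fractional ideals, and finite intersections commute with
directed unions. The same argument applies to domains with an \(m\)-canonical
ideal in the sense of \cite{HHP}.

\begin{theorem}\label{thm:main}
Let \(R\) be a divisorial domain, or any domain satisfying \eqref{eq:star}, and
let \(T\) be the localization of \(\overline R\) at a maximal ideal. Then \(T\)
has a divided prime \(Q\) such that \(T/Q\) is a valuation domain and \(T_Q\) is
a Krull domain.
\end{theorem}

Thus Heinzer's prediction is correct up to a single Krull factor. There is no
assumption on dimension or characteristic, and no chain condition.

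A module is \emph{linearly compact} if every family of cosets of submodules with
the finite intersection property has nonempty intersection. Such modules are
\AB. By M\"uller \cite{Muller} and \'Anh \cite{Anh}, the linearly compact rings
are exactly the commutative rings with a Morita duality. The classical linearly
compact domains are the complete Noetherian local domains and the maximal
valuation domains \cite{Zelinsky}. For other examples and earlier structural
results, see V\'amos \cite{Vamos}, Faith and Herbera \cite{FH}, and Taba\^a
\cite{Tabaa}. Up to normalization, every linearly compact domain is glued from
one domain of each classical kind.

\begin{theorem}\label{thm:compact}
Let \(D\) be a domain.
\begin{enumerate}
\item[(a)] If \(D\) is \AB, then either \(\overline D\) is a valuation domain,
or \(D\) has a prime \(P\) such that \(D_P\) is Noetherian of dimension at least
two, \(D\) contains a power of \(PD_P\), and the normalization of \(D/P\) is a
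valuation domain.
\item[(b)] Suppose \(\overline D\) is not a valuation domain. Then \(D\) is
linearly compact if and only if there are a complete Noetherian local domain
\((S,\n)\) and \(e\ge1\) such that \(\n^e\subseteq D\subseteq S\) and \(S/\n\) is
a linearly compact \(D\)-module.
\item[(c)] \(D\) is linearly compact and integrally closed if and only if it is
the preimage, in a complete normal Noetherian local domain, of a maximal
valuation ring of the residue field.
\end{enumerate}
\end{theorem}

Part (a) applies to the quotient of a divisorial domain by any nonzero prime.
One might therefore expect the Krull factor in Theorem~\ref{thm:main} to be
Noetherian, as it is in Tran's example. This is false.

\begin{theorem}\label{thm:examples}
Let \(p\) be a prime number and let \(\Gamma\ne0\) and \(\Delta\) be totally
ordered abelian groups. There is a local divisorial domain of characteristic
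\(p\) whose normalization \(T\) has a divided prime \(Q\) with the following
properties. The ring \(T/Q\) is a valuation domain with value group \(\Delta\).
The ring \(T_Q\) is factorial, and its quotient by some prime element is a
valuation domain with value group \(\Gamma\).
\end{theorem}

So \(T_Q\) can be non-Noetherian and of infinite dimension. We do not determine
exactly which Krull domains occur, nor do we classify the non-normal linearly
compact domains whose normalization is a valuation domain.

The proof of Theorem~\ref{thm:main} has the outline of the Mori--Nagata theorem,
which says that the normalization of a Noetherian domain is Krull.
Proposition~\ref{prop:pole} takes the place of Matijevic's theorem on maximal
ideal transforms \cite{Matijevic}, and Lemma~\ref{lem:sep} takes the place of
Krull's intersection theorem. The prime \(Q\) is the prime of noncomparable
elements of Gilmer, Mott and Zafrullah \cite{GMZ}. Theorem~\ref{thm:examples}
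combines a transfinite construction in the style of Heitmann \cite{Heitmann} with
Tran's derivation method, which is related to work of Olberding
\cite{Olberding}.

\section{Descending families of submodules}

This section collects elementary facts, for which no novelty is claimed. Call a
sequence \(z_1,z_2,\ldots\) in an \(R\)-module \emph{independent} if
\(z_n\notin\sum_{j\ne n}Rz_j\) for all \(n\). A module is \emph{q.f.d.} if all its
quotients have finite Goldie dimension; see \cite{Camillo}. Equivalently, it has
no independent sequence, or no semisimple subquotient of infinite length. The
property passes to subquotients, extensions and localizations. Hence finite
modules and finite algebras over a q.f.d.\ ring are q.f.d.

We use three standard consequences. An ideal of a q.f.d.\ ring has finitely many
minimal primes. Only finitely many primes are annihilators of elements of a
q.f.d.\ module. If \(M\) is q.f.d.\ over a local ring \((R,\m)\), then each
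\(M/\m^nM\) has finite length. Note also that \AB{} passes to subquotients.

\begin{lemma}\label{lem:basic}
\textup{(a)} An \AB{} ring is a finite product of local rings.

\textup{(b)} An \AB{} module over a local ring is q.f.d.

\textup{(c)} If \(R\) satisfies \eqref{eq:star}, then \(R\) is q.f.d., and \(I/J\)
is \AB{} for all nonzero fractional ideals \(J\subseteq I\). Every module-finite
overring of \(R\) satisfies \eqref{eq:star}.
\end{lemma}

\begin{proof}
(a) Let \(\n\) be a maximal ideal of the ring \(B\). By \AB{} and Zorn's lemma,
some ideal \(L\) is minimal subject to \(L+\n=B\). For \(b\in L\setminus\n\) we get
\(L=Bb=Bb^2\), so \(L=Be\) with \(e\notin\n\) idempotent. Minimality also gives
\(bL=L\) for all \(b\notin\n\), so \(Be=B_\n\). These primitive idempotents generate
the unit ideal.

(b) A vector space with basis \(e_1,e_2,\ldots\) is not \AB. To see this, let
\(N\) be the span of the \(e_j-e_{j+1}\) and \(M_i\) the span of the \(e_j\) with
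\(j\ge i\).

(c) An independent sequence \((z_n)\) in \(R\) would give one in \(R/z_1R\),
contrary to (a) and (b). The module \(I/J\) is isomorphic to a subquotient of some
\(R/cR\) with \(c\ne0\). For the last assertion take \(I=R'\) and \(J=cR'\), where
\(R'\) is the overring.
\end{proof}

\begin{lemma}\label{lem:filter}
Let \((M_i)\) be a downward directed family of submodules of a q.f.d.\
\(R\)-module \(M\).
\begin{enumerate}
\item[(a)] There are an index \(i\) and a finitely generated \(F\subseteq M\) with
\(M_i\subseteq\bigcap_j(F+M_j)\).
\item[(b)] Suppose that \(\bigcap M_i=0\) and that each of \(a_1,a_2,\ldots\in R\)
acts nilpotently on \(M\). Then \(a_1\cdots a_nM_i=0\) for some \(n\) and \(i\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise we can choose successively \(z_n\in M_{i_n}\) and
\(M_{i_{n+1}}\subseteq M_{i_n}\) with
\(z_n\notin Rz_1+\dots+Rz_{n-1}+M_{i_{n+1}}\). The \(z_n\) are independent.

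(b) Let \(N\) consist of the elements killed by some \(a_1\cdots a_n\). Apply (a)
to \(N\) and the family \((N\cap M_i)\). Some \(b=a_1\cdots a_n\) kills the
resulting \(F\), so \(b(N\cap M_i)\subseteq\bigcap M_j=0\). Suppose \(z\in M_i\) and
\(bz\ne0\). Take \(e\ge0\) maximal with \(ba_{n+1}^ez\ne0\). Then
\(a_{n+1}^ez\in N\cap M_i\), a contradiction.
\end{proof}

For a multiplicative set \(\Sigma\subseteq R\), put
\(M^\Sigma=\bigcap_{s\in\Sigma}sM\). Part (b) below gives the
\(\Sigma\)-Noetherian property of Anderson and Dumitrescu \cite{AD}.

\begin{lemma}\label{lem:sigma}
Let \(M\) be an \AB{} module over a local ring.
\begin{enumerate}
\item[(a)] A surjection \(M\to M'\) maps \(M^\Sigma\) onto \((M')^\Sigma\). In
particular \((M/M^\Sigma)^\Sigma=0\), and \(sM^\Sigma=M^\Sigma\) for
\(s\in\Sigma\). The condition \(M^\Sigma=0\) passes to subquotients.
\item[(b)] If \(M^\Sigma=0\), then \(\Sigma^{-1}M\) is Noetherian over
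\(\Sigma^{-1}R\), and one element of \(\Sigma\) kills all the \(\Sigma\)-torsion
of \(M\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If \(N\) is the kernel, the preimage of \((M')^\Sigma\) is
\(\bigcap_s(N+sM)=N+M^\Sigma\). For \(sM^\Sigma=M^\Sigma\), use the surjection
\(M\to sM\).

(b) Let \(N\) be a submodule. Lemma~\ref{lem:filter}(a) and \AB{} give
\(s\in\Sigma\) and a finitely generated \(F\subseteq N\) with
\(sN\subseteq\bigcap_{s'\in\Sigma}(F+s'N)=F\). Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:local}
Let \((S,\n)\) be the localization of an \AB{} domain \(D\) at a prime \(P\). Then
\(S\) is Noetherian or \AB. If \(\bigcap_n a_1\cdots a_nS=0\) for every sequence
\((a_n)\) in \(\n\), then \(S\) is Noetherian.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}, \(D\) is local. Put \(\Sigma=D\setminus P\). If
\(D^\Sigma=0\), then \(S\) is Noetherian by Lemma~\ref{lem:sigma}. If
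\(0\ne c\in D^\Sigma\), then \(S\simeq cS\subseteq D\), so \(S\) is \AB.

Suppose \(S\) is \AB{} and has an ideal \(I\) that is not finitely generated. Write
\(I=F+\n I\) with \(F\) finitely generated, take \(z\in I\setminus F\), and choose an
ideal \(J\supseteq F\) maximal with \(z\notin J\). The nonzero module \(N=(I+J)/J\)
satisfies \(\n N=N\). We can therefore choose \(a_1,a_2,\ldots\in\n\) with every
\(a_1\cdots a_nN\ne0\). Then \(a_1\cdots a_n\notin J\), so
\(z\in J+a_1\cdots a_nS\) for all \(n\). By \AB{} we get
\(\bigcap_n a_1\cdots a_nS\ne0\).
\end{proof}

\section{Elements with an isolated pole}

Let \((R,\m,k)\) be a local domain and \(u\) an element of a larger domain. We call
\(u\) \emph{residually transcendental} over \(R\) if every polynomial over \(R\)
vanishing at \(u\) has all its coefficients in \(\m\). Equivalently, \(X\mapsto u\)
induces an isomorphism \(k[X]\simeq R[u]/\m R[u]\). Seidenberg's lemma
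\cite[Theorem~67]{Kaplansky} says that this holds if \(R\) is integrally closed,
\(u\in\Frac R\), and neither \(u\) nor \(u^{-1}\) lies in \(R\).

\begin{proposition}\label{prop:pole}
Let \((R,\m,k)\) be the localization of a domain satisfying \eqref{eq:star} at a
nonzero prime. Let \(u\in\Frac R\) be integral over \(R[1/t]\) for every nonzero
\(t\in\m\). Then \(u\) is not residually transcendental over \(R\).
\end{proposition}

\begin{proof}
Put \(A=R[u]\) and suppose that \(A/\m A=k[X]\).

\smallskip
\emph{Step 1. Reduction to the case where \(\m A\) has height one.}
We show that there is no infinite chain of primes
\(0\ne\p_1\subsetneq\p_2\subsetneq\cdots\) inside \(\m A\). Given one, put
\(P_i=\p_i\cap R\). These primes are nonzero and different from \(\m\). They
increase strictly, by incomparability for the integral extensions
\(R[1/t]\subseteq A[1/t]\). So \(R/P_1\) is not Noetherian, and it is \AB{} by
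Lemma~\ref{lem:local}.

We claim that \(\bigcap_n t^n(R/P_i)=0\) for \(t\in\m\setminus P_i\). Choose \(N\)
such that \(y=t^Nu\) is integral over \(R\). A nonzero element of the intersection
would multiply \(A/\p_i\) into the image of the finite \(R\)-module \(R[y]\). Then
\(A/\p_i\) would be a q.f.d.\ \(R\)-module with quotient \(k[X]\), which is
impossible.

Now choose successively \(z_i\in P_{i+1}\setminus P_i\) and an ideal
\(J_i\supseteq P_i\) maximal with \(z_i\notin J_i\). For \(t\in\m\), the claim and
\AB{} give \(\bigcap_n(J_i+t^nR)=J_i\), so \(J_i\) contains a power of \(t\). Thus,
before choosing \(J_i\), we may replace \(z_i\) by a power lying in
\(J_1\cap\dots\cap J_{i-1}\). Then \(J_i\) contains every \(z_j\) with \(j\ne i\), and
the \(z_i\) are independent. This is a contradiction.

Hence some prime \(\p\) is maximal among those strictly contained in \(\m A\).
Replace \(A\) and \(R\) by their images in \(A/\p\). From now on we use only these
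facts: \(R\) is a q.f.d.\ local domain, \(A=R[u]\) is a domain containing it,
\(A/\m A=k[X]\), the prime \(\m A\) has height one, and \(A[1/t]\) is finite over
\(R[1/t]\) for \(0\ne t\in\m\).

Choose a real valuation \(v\) of \(\Frac A\) dominating the one-dimensional local
domain \(A_{\m A}\). For \(\gamma\in\mathbf R\) and an \(R\)-submodule
\(L\subseteq\Frac A\), put
\[
  O_\gamma=\{z\mid v(z)\ge\gamma\},\qquad \cl(L)=\bigcap_\gamma\,(L+O_\gamma).
\]
Call an ideal \(J\) of \(R\) \emph{closed} if \(J=R\cap\cl(J)\). A closed ideal
containing a power \(I^n\) of an ideal also contains \((R\cap\cl(I))^n\).

\smallskip
\emph{Step 2. Annihilators of small value.}
Lemma~\ref{lem:filter}(a), applied to \(\m\), gives
\(F=(t_1,\ldots,t_r)\subseteq\m\) with \(\m\cap O_\gamma\subseteq\cl(F)\) for some
\(\gamma\). We may take all \(t_j\ne0\), and then \(r\ge1\). Every element of \(\m\)
has a power in \(\cl(F)\). We claim the following.
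\begin{quote}
\((\dagger)\) Let \(M\) be a finite \(R\)-module killed by a closed ideal \(J\) that
contains a power of \(F\). Let \((M_i)\) be a chain of submodules with zero
intersection. For each \(\varepsilon>0\) there are \(a\in R\) and \(i\) with
\(v(a)<\varepsilon\) and \(aM_i=0\).
\end{quote}
Indeed, every element of \(\m\) has a power in \(J\). If \(\inf v(\m)=0\), choose
\(a_n\in\m\) with \(\sum v(a_n)<\varepsilon\) and apply Lemma~\ref{lem:filter}(b).
If \(\inf v(\m)>0\), write \(\m=F'+\m^2\) with \(F'\) finitely generated. Then
\(\m=F'+\m^n\) for all \(n\), so \(\m\subseteq\cl(F')\). As \(J\) contains a power of
\(F'\), it contains a power of \(\m\). Thus \(M\) has finite length, and \(a=1\) works.

\smallskip
\emph{Step 3. An operator that lowers values.}
Fix \(0\ne t\in\m\). Each ring \(A[1/t_j]\) is q.f.d., so \(tA[1/t_j]\) has finitely
many minimal primes. Their contractions to \(A\) are nonzero and different from
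the height-one prime \(\m A\), so none is contained in \(\m A\). Hence there is
\(g\in A\setminus\m A\) with \(g\in tA[1/t_j]\) for all \(j\). The element \(w=g/t\)
lies in every \(A[1/t_j]\) and has \(v(w)=-v(t)\).

Choose a finite \(R\)-submodule \(L\subseteq A\) with \(L[1/t_j]=A[1/t_j]\) for all
\(j\), and put \(L'=L+wL\). The module \(L'/(L'\cap\cl(L))\) is killed by a power of
\(F\). Its annihilator is closed because \(v\) is bounded below on \(L'\). The images
in it of the modules \(L'\cap O_\gamma\) have zero intersection. So \((\dagger)\)
gives \(a\in R\) with \(v(a)<v(t)\) and \(a(L'\cap O_\gamma)\subseteq\cl(L)\) for
large \(\gamma\). Put \(z=aw\). Then \(v(z)<0\), and we can fix \(\gamma\) with
\(z(L\cap O_\gamma)\subseteq\cl(L)\). By approximation,
\begin{equation}\label{eq:lower}
   z\,(\cl(L)\cap O_\gamma)\subseteq\cl(L).
\end{equation}

\smallskip
\emph{Step 4. The contradiction.}
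Put
\[
  L_n=\{y\in L\mid yu^i\in L+O_{\gamma+1}\text{ for }0\le i\le n\}.
\]
Each \(L_n\) contains \(L\cap O_{\gamma+1}\), and we claim that this is their
intersection. Let \(y\in\bigcap L_n\) have \(v(y)<\gamma+1\), and choose
\(y_i\in L\) congruent to \(yu^i\) modulo \(O_{\gamma+1}\). A polynomial in \(u\) over
\(R\) with a unit coefficient has value zero. So the \(y_i\) are independent, which
is impossible in the q.f.d.\ module \(L\).

The closed ideal \(R\cap O_{\gamma+1}\) contains a power of \(F\) and kills
\(L/(L\cap O_{\gamma+1})\). Applying \((\dagger)\) to this module with
\(\varepsilon=1\), we find \(n\) such that \(L_n\subseteq O_\gamma\).

Choose a power \(y\) of \(t_1\) with \(v(y)\ge\gamma\) and \(yu^i\in L\) for
\(0\le i\le n\). Let \(j\) be least with \(v(z^jy)<\gamma\). Since \(v(u)=0\), repeated
use of \eqref{eq:lower} gives \(z^jyu^i\in\cl(L)\) for \(0\le i\le n\). An element of
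\(L\) congruent to \(z^jy\) modulo \(O_{\gamma+1}\) therefore lies in \(L_n\) and has
value less than \(\gamma\). This contradicts \(L_n\subseteq O_\gamma\).
\end{proof}

\section{Comparable elements and discrete valuations}

A nonzero element \(s\) of a domain \(T\) is \emph{comparable} if, for each
\(a\in T\), either \(a\in sT\) or \(s\in aT\). The next lemma is essentially in
\cite{GMZ}.

\begin{lemma}\label{lem:comp}
In a local domain \(T\), the elements that are not comparable form a divided prime
\(Q\). The ring \(T/Q\) is a valuation domain, and \(T_Q\) has no comparable
nonunit.
\end{lemma}

\begin{proof}
Products and divisors of comparable elements are comparable. So if \(s\) is
comparable and \(a\in Q\), then \(a\in sT\) and \(a/s\in Q\). If \(T\) has no
comparable nonunit, \(Q\) is its maximal ideal. Otherwise
\(Q=\bigcap_{s\notin Q}sT\). In either case \(Q\) is a divided prime and \(T/Q\) is a
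valuation domain. Nonunits of \(T_Q\) lie in \(Q\), and for each unit of \(T_Q\)
either it or its inverse lies in \(T\). A comparable nonunit of \(T_Q\) would thus
be a comparable element of \(T\) lying in \(Q\).
\end{proof}

In the rest of this section and in the next, \(T\) is as in
Theorem~\ref{thm:main}, \(K=\Frac T\), and \(Q\) is given by Lemma~\ref{lem:comp}.
We must show that \(T_Q\) is Krull, and we may assume \(Q\ne0\).

Call a domain \(R\) a \emph{model} if it satisfies \eqref{eq:star}, its
normalization is \(T\), and \(T/R\) has no nonzero divisible \(R\)-submodule. Models
are local, since \(T\) is.

\begin{lemma}\label{lem:model}
A model exists. A module-finite extension of a model inside \(T\) is a model.
\end{lemma}

\begin{proof}
Let \(R\) be the domain of Theorem~\ref{thm:main}, and let \(R_0/R\) be the largest
divisible submodule of \(T/R\). Thus \(R_0\) is the largest \(R\)-module between \(R\)
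and \(T\) such that \(R_0=R+cR_0\) for all \(0\ne c\in R\). The product \(R_0R_0\) has
the same property, so \(R_0\) is a ring. Each proper quotient of \(R_0\) is a proper
quotient of \(R\), so \(R_0\) satisfies \eqref{eq:star}. By maximality, \(T/R_0\) has
no nonzero divisible submodule.

The ring \(T\) is a union of localizations \(R'_\n\), where \(R'\) is a module-finite
overring of \(R\) and \(\n\) is a maximal ideal. Lemma~\ref{lem:basic} gives
\(R'_\n=R'+cR'_\n\) for \(0\ne c\in R\). Choose \(d\ne0\) with \(dR'\subseteq R\). Then
\(dR'_\n\subseteq R+cdR'_\n\) for all such \(c\), so \(dR'_\n\subseteq R_0\). Hence
\(R'_\n=R'+dR'_\n\subseteq R'+R_0\). Thus \(T\) is integral over \(R_0\), and \(R_0\) is
a model.

Now let \(R\) be a model and \(R'\subseteq T\) a module-finite extension, with \(d\) as
before. If \(L/R'\subseteq T/R'\) is divisible, so is \((R+dL)/R\). Hence
\(dL\subseteq R\) and \(L=R'+dL=R'\).
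\end{proof}

Let \(R\) be a model. The divided prime \(Q\) is comparable under inclusion with
every prime of \(T\), so it is the only prime over \(Q\cap R\). If
\(\p\subsetneq Q\) is a prime, then \(\p\cap R\subsetneq Q\cap R\).

\begin{lemma}\label{lem:sep}
Let \(R\) be a model and \(P\) a prime of \(R\) not containing \(Q\cap R\). Put
\(\Sigma=R\setminus P\). For each \(0\ne c\in P\) there is an ideal \(J\ne0\) with
\((R/J)^\Sigma=0\) and \(c\notin JR_P\). Consequently \(\bigcap_nP^nR_P=0\).
\end{lemma}

\begin{proof}
Put \(J=\bigcap_{s\in\Sigma}(sR+c^2R)\), so that \(J/c^2R=(R/c^2R)^\Sigma\).
Lemma~\ref{lem:sigma} gives \((R/J)^\Sigma=0\), and \(J=sJ+c^2R\) for
\(s\in\Sigma\). Suppose \(sc\in J\) for some \(s\in\Sigma\). Then \(c=c_1+c_2\) with
\(c_1\in J\) and \(sc_2\in c^2R\). Since \(c_1\in sR+c^2R\), we have
\(c_1c_2\in c^2R\). The element \(e=c_2/c\) therefore satisfies
\[
    e(1-e)=c_1c_2/c^2\in R,\qquad se\in cR\subseteq P .
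\]
So \(e\in T\), and \(e\) belongs to every prime of \(T\) over \(P\). In particular \(e\)
lies in the maximal ideal \(\m_T\).

Choose \(b\in(Q\cap R)\setminus P\). As \(b\) is not comparable, there is \(a\in T\)
such that neither \(u=a/b\) nor \(u^{-1}\) lies in \(T\). By Seidenberg's lemma,
\(T[u]/\m_TT[u]=(T/\m_T)[X]\). Write \(c_1=b^nr_n+c^2r_n'\) with \(r_n,r_n'\in R\).
Then
\[
    a^nr_n/c=u^n(1-e-cr_n').
\]
This element of \(T[u]\) reduces to \(X^n\). Hence the \(a^nr_n\) form an independent
sequence in the finite \(R\)-module \(R[a]\), a contradiction.

Thus \(c\notin JR_P\). By Lemma~\ref{lem:sigma}(b), \(c\) has nonzero image in the
Noetherian local ring \(R_P/JR_P\). So \(c\notin\bigcap_nP^nR_P\).
\end{proof}

\begin{lemma}\label{lem:fibre}
Let \(R\) be a model and \(0\ne\p\subsetneq Q\) a prime of \(T\). Only finitely many
primes of \(T\) lie over \(P=\p\cap R\). There is a module-finite extension
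\(R'\subseteq T\) of \(R\) such that \(\p\) is the only prime over \(\p\cap R'\).
Moreover, \(T_\p\) is dominated by a DVR of \(K\).
\end{lemma}

\begin{proof}
The maximal-adic completion of a q.f.d.\ local ring is Noetherian, because its
associated graded ring is. Let \(\widehat{R_P}\) be this completion, and let
\(R'\subseteq T\) be any module-finite extension of \(R\). The finite
\(\widehat{R_P}\)-algebra \(\widehat{R_P}\otimes_RR'\) is a product of local rings
\(C_{P'}\), indexed by the primes \(P'\) of \(R'\) over \(P\). Each \(C_{P'}\) maps to
the completion of \(R'_{P'}\), which contains \(R'\) by Lemma~\ref{lem:sep}. So all
factors in
\[
    \widehat{R_P}\otimes_RK=\prod_{P'}\,(C_{P'}\otimes_RK)
\]
are nonzero. Their number is at most the number of minimal primes of
\(\widehat{R_P}\). This bound does not depend on \(R'\), so \(T\) has finitely many
primes over \(P\).

Choose \(R'\) so large that these have distinct contractions, and put
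\(P'=\p\cap R'\). Then \(\p\) is the only prime over \(P'\), so \(T_\p\) is the
normalization of \(R'_{P'}\). The completion of \(R'_{P'}\) contains \(R'\), so it has
a prime contracting to zero in \(R'\). Thus \(R'_{P'}\) is dominated by a Noetherian
local domain, and hence by a DVR. The intersection of that DVR with \(K\) is a DVR
dominating \(T_\p\).
\end{proof}

Let \(\mathcal X\) be the set of nonzero primes \(\p\subsetneq Q\) for which \(T_\p\)
is a DVR.

\begin{proposition}\label{prop:intersection}
We have \(T_Q=\bigcap_{\p\in\mathcal X}T_\p\).
\end{proposition}

\begin{proof}
Let \(0\ne\p\subseteq Q\) be a prime. There is a model \(R\) such that \(T_\p\) is the
normalization of \(R_{\p\cap R}\). For \(\p=Q\) any model works, and otherwise we use
Lemma~\ref{lem:fibre}. Proposition~\ref{prop:pole} and Seidenberg's lemma now give
the following statement.
\begin{quote}
\((\ddagger)\) If \(u\in K\setminus T_\p\), and each element of \(\p T_\p\) has a power
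multiplying \(u\) into \(T_\p\), then \(u^{-1}\in T_\p\).
\end{quote}

Let \(u\in K\setminus T_Q\), and choose a prime \(\p\subseteq Q\) minimal over the
nonzero ideal \(T\cap u^{-1}T\). Then \(u\notin T_\p\), and it suffices to prove
\(\p\in\mathcal X\). By \((\ddagger)\), the element \(a=u^{-1}\) lies in \(T_\p\). The
radical of \(aT_\p\) is \(\p T_\p\). Applying \((\ddagger)\) to \(b/a\) for
\(b\in T_\p\setminus aT_\p\) shows that \(a\) is a comparable nonunit of \(T_\p\). So
\(\p\ne Q\) by Lemma~\ref{lem:comp}, and \(T_\p\) is dominated by a DVR of \(K\). In
particular \(\bigcap_na^nT_\p=0\). Every nonzero element of \(T_\p\) therefore divides
a power of \(a\) and is comparable. Thus \(T_\p\) is a valuation domain, and it equals
the DVR dominating it.
\end{proof}

\section{Finite character}

Fix a model \(R\) and a prime \(\p\in\mathcal X\). Choose \(R'\) as in
Lemma~\ref{lem:fibre}, and put
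\[
   P=\p\cap R,\quad \Sigma=R\setminus P,\qquad
   P'=\p\cap R',\quad \Sigma'=R'\setminus P'.
\]
The local domain \(R'_{P'}\) has normalization \((\Sigma')^{-1}T=T_\p\), so it is
one-dimensional.

\begin{lemma}\label{lem:reduced}
For every \(0\ne c\in R'\) we have \((R'/cR')^{\Sigma'}=0\).
\end{lemma}

\begin{proof}
Put \(L_c=\bigcap_{s\in\Sigma'}(R'+sc^{-1}R')\), so that
\(L_c/R'=(c^{-1}R'/R')^{\Sigma'}\). We have \(L_bL_c\subseteq L_{bc}\). Hence
\(L=\bigcup_cL_c\) is a ring, and we must show that \(L=R'\).
Lemma~\ref{lem:sigma}(a) gives \(L_c=R'+sL_c\) for \(s\in\Sigma'\). Applied to
multiplication by \(b\) from \((bc)^{-1}R'/R'\) onto \(c^{-1}R'/R'\), it also gives
\(L_c=R'+bL_{bc}\). Thus \(L/R'\) is divisible. As \(R'\) is a model, it is enough to
prove \(L\subseteq T\).

Let \(\q\in\mathcal X\) be different from \(\p\). Since \((\Sigma')^{-1}T=T_\p\), there
is \(s\in\q\cap\Sigma'\). The finite \(T_\q\)-module \(L_cT_\q\) equals
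\(T_\q+sL_cT_\q\). Nakayama's lemma gives \(L\subseteq T_\q\).

Suppose that \(z\in L\setminus T_\p\). Then \(z^{-1}\) is a nonunit of the
one-dimensional local domain \(R'_{P'}[z^{-1}]\). This ring is finite over
\(R'_{P'}\), so it has a nonzero ideal contained in \(P'R'_{P'}\). Hence
\(z^{-n}\in P'R'_{P'}\) for some \(n\). Choose \(0\ne b\in R'\) with \(z^n\in L_b\), and
put \(c=bz^n\in R'\). After multiplying \(b\) by a nonzero element of \(P'\), we may
assume \(c\in P'\). By the definition of \(L_b\),
\[
    c\in\bigcap_{s\in\Sigma'}(bR'+sR').
\]
Take the ideal \(J\) of \(R'\) that Lemma~\ref{lem:sep} attaches to \(c\). Since
\((R'/(J+bR'))^{\Sigma'}=0\), we get \(c\in J+bR'\). But
\(b=cz^{-n}\in cP'R'_{P'}\), so \(c\in JR'_{P'}\), a contradiction. Thus
\(L\subseteq T_\p\).

Proposition~\ref{prop:intersection} now gives \(L\subseteq T_Q\). Taking
\(s\in Q\cap\Sigma'\), we obtain \(L=R'+sL\subseteq R'+QT_Q\subseteq T\).
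\end{proof}

\begin{proposition}\label{prop:ass}
The prime \(P\) is the annihilator of an element of \(K/R\).
\end{proposition}

\begin{proof}
Choose \(d\ne0\) with \(dR'\subseteq R\), and \(0\ne c\in P\) with \(d/c\notin T_\p\).
The ideal \(I=cR'_{P'}\cap R'\) has radical \(P'\), and \(I/cR'\) is the
\(\Sigma'\)-torsion of \(R'/cR'\). By Lemmas~\ref{lem:reduced}
and~\ref{lem:sigma}(b), we have \(sI\subseteq cR'\) for some \(s\in\Sigma'\). The
element \(z=ds/c\) satisfies \(Iz\subseteq R\) and \(z\notin R_P\). So
\(M=(R+Rz)/R\) is a quotient of \(R/(I\cap R)\) with \(M_P\ne0\).

Each \(s'\in\Sigma'\) divides an element of \(\Sigma\) modulo \(P'\), by integrality.
Since \(P'\) is the radical of \(I\), it divides a power of that element modulo \(I\).
Therefore
\[
    (R'/I)^\Sigma\subseteq(R'/I)^{\Sigma'}=0 .
\]
The \(R\)-module \(R'/I\) is \AB{} and has \(M\) as a subquotient, so \(M^\Sigma=0\).
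By Lemma~\ref{lem:sigma}(b), \(M_P\) is Noetherian. It has finite length, since
\(I\cap R\) has radical \(P\). Choose \(w\in M\) whose image generates a simple
submodule of \(M_P\). Then \(Pw\) is \(\Sigma\)-torsion, so it is killed by one element
\(s_1\in\Sigma\). The annihilator of \(s_1w\) is \(P\).
\end{proof}

Let \(0\ne c\in R\). If \(c\in\p\in\mathcal X\), Proposition~\ref{prop:ass} shows that
\(\p\cap R\) is the annihilator of an element of \(c^{-1}R/R\). This module is
q.f.d., so there are finitely many possibilities for \(\p\cap R\). By
Lemma~\ref{lem:fibre} there are finitely many for \(\p\). Hence each nonzero element
of \(K\) is a unit in all but finitely many of the DVRs of
Proposition~\ref{prop:intersection}. So \(T_Q\) is a Krull domain, and
Theorem~\ref{thm:main} is proved.

\section{Linearly compact domains}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:compact}}]
(a) A module-finite overring of \(D\) embeds in \(D\) as a module. It is therefore an
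\AB{} domain, and hence local. So \(T=\overline D\) is local. Let \(Q\) be its prime
of noncomparable elements, and assume \(Q\ne0\). Put \(P=Q\cap D\) and \(S=D_P\). The
normalization of \(D/P\) is the valuation domain \((T/Q)\cap\Frac(D/P)\).

The normalization of \(S\) is \(T_Q\), which we have shown to be Krull. It is not a
DVR, by Lemma~\ref{lem:comp}, so \(\dim S\ge2\). A nonzero element of a Krull domain
is not divisible by arbitrarily long products of nonunits. Hence \(S\) is
Noetherian by Lemma~\ref{lem:local}.

It remains to show that \(D\) contains a power of \(PS\). We may assume that
\(\Sigma=D\setminus P\) contains a nonunit \(s_1\). Since \(D^\Sigma\) is an ideal of
\(S\) contained in \(D\), it suffices to show that no prime \(P_0\subsetneq P\) contains
\(D^\Sigma\). Suppose that one does, and put \(D'=D/P_0\) and \(S'=S/P_0S\). Then
\((D')^\Sigma=0\). Take \(c\in P\setminus P_0\). By Lemma~\ref{lem:sigma}(b), there is
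\(s_0\in\Sigma\) with \(s_0(cS'\cap D')\subseteq cD'\). The element \(c/(s_0s_1)\) lies
in \(PS\subseteq Q\), so its image \(z\in S'\) is integral over \(D'\). The choice of
\(s_0\) gives
\begin{equation}\label{eq:divide}
    y\in S',\quad zy\in D'\quad\Longrightarrow\quad y\in s_1D'.
\end{equation}
Let \(z^n+d_1z^{n-1}+\dots+d_n=0\) be a monic equation of least degree over \(D'\).
By \eqref{eq:divide}, the element \(z^{n-1}+d_1z^{n-2}+\dots+d_{n-1}\) lies in
\(s_1D'\). For \(n\ge2\) this contradicts minimality. For \(n=1\) it says that
\(1\in s_1D'\), which is false.

(b) Let \(D\) be linearly compact, and take \(S=D_P\) from (a). Then \(S\) embeds in
\(D\) as a module. So \(S\) and its residue field are linearly compact \(D\)-modules.
In particular the Noetherian local ring \(S\) is linearly compact, hence complete.

Conversely, let \(\n^e\subseteq D\subseteq S\) be as in the statement. This direction
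needs no hypothesis on \(\overline D\). Every \(D\)-submodule \(N\subseteq S\) is
\(\n\)-adically closed. Indeed, an element of its closure lies in the closed ideal
\(SN\), hence in \(N+(\n^j\cap SN)\) for all \(j\). For large \(j\), the Artin--Rees lemma
gives \(\n^j\cap SN\subseteq\n^eSN=\n^eN\subseteq N\).

Now take a family of cosets of \(D\)-submodules of \(S\) with the finite intersection
property. Linear compactness is preserved by extensions, so every \(S/\n^j\) is a
linearly compact \(D\)-module. We can therefore adjoin cosets \(y_j+\n^j\) to the
family, for \(j=1,2,\ldots\) in turn, preserving the finite intersection property.
The limit of the \(y_j\) lies in the closure of each original coset, hence in the
coset. So \(S\) and \(D\) are linearly compact \(D\)-modules.

(c) A valuation domain is maximal exactly when it is linearly compact, and its
fraction field is then a linearly compact module \cite{Zelinsky}. So the preimages
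described in (c), which are integrally closed, are linearly compact by the
argument just given. Conversely, let \(D=T\) be linearly compact and integrally
closed. Then \(D/Q\) is a maximal valuation domain. The normal domain \(D_Q\) is
either a field or, by the proof of (b), a complete Noetherian local domain.
\end{proof}

In particular, no counterexample to Heinzer's question is linearly compact.

\begin{corollary}\label{cor:heinzer}
If a divisorial domain \(D\) is linearly compact, or merely \AB, then
\(\overline D\) is a valuation domain.
\end{corollary}

\begin{proof}
Otherwise take \(S=D_P\) from Theorem~\ref{thm:compact}(a), and \(0\ne c\in P\). The
nonzero ideals of \(S\) are fractional ideals of \(D\). So \(I\mapsto(D:I)\) is an
order-reversing injection from the ideals of \(S\) containing \(c\) to the submodules
of the Noetherian \(S\)-module \(c^{-1}S\). Then \(S/cS\) is Artinian, contrary to
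\(\dim S\ge2\).
\end{proof}

\section{Divisorial domains with a non-Noetherian Krull factor}

Let \(p\), \(\Gamma\) and \(\Delta\) be as in Theorem~\ref{thm:examples}. Fix an
infinite cardinal \(\lambda\ge|\Gamma|+|\Delta|\), put \(\kappa=2^\lambda\), and choose
a field \(\ell\) of characteristic \(p\) and cardinality \(\kappa\). Using Hahn series,
put \(k=\ell((\Delta))\) and \(V=k[[\Gamma]]\). Let \(V_0\subseteq V\) be the preimage
of the valuation ring \(\ell[[\Delta]]\subseteq k\). Both \(V\) and \(V_0\) are maximal
valuation rings of \(k((\Gamma))\), and they have cardinality \(\kappa\).

Let \(\m_V\) be the maximal ideal of \(V\), and put \(\Lambda=V[x]_{(\m_V,x)}\) and
\(\q=\m_V\Lambda\). Call a monic polynomial over \(V\) \emph{distinguished} if it
reduces to a power of \(x\). Since \(V\) is Henselian, each \(c\in\Lambda\setminus\q\)
is associate in \(\Lambda\) to a distinguished polynomial \(g\), and then
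\(\Lambda/c\Lambda=V[x]/(g)\).

\begin{lemma}\label{lem:ufd}
There is a local factorial subring \(D\subseteq\Lambda\) with \(D\cap\q=0\) such that
\(D/cD=\Lambda/c\Lambda\) for all \(0\ne c\in D\). It has a prime element \(\pi\) with
\(D/\pi D=V\), and its fraction field is purely transcendental of degree \(\kappa\)
over \(\F_p\).
\end{lemma}

\begin{proof}
List \((\Lambda\setminus\q)\times\Lambda\) as \((c_\alpha,f_\alpha)_{\alpha<\kappa}\).
Choose \(\tau_\alpha\in k\subseteq V\) recursively so that the residue in \(k(x)\) of
\(t_\alpha=f_\alpha+\tau_\alpha c_\alpha\) is transcendental over the field generated
by the earlier residues. This is possible because fewer than \(\kappa=|k|\) values
of \(\tau_\alpha\) are excluded. No nonzero polynomial over \(\F_p\) in the \(t_\alpha\)
lies in \(\q\). Put \(K=\F_p(t_\alpha\mid\alpha<\kappa)\) and \(D=K\cap\Lambda\). Then
\(D\) is local, \(\Frac D=K\), and \(D\cap\q=0\). By construction
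\(D\to\Lambda/c\Lambda\) is onto for all \(c\notin\q\). For \(0\ne c\in D\) its kernel is
\(cD\).

Let \(g\) be an irreducible distinguished polynomial. As \(V\) is normal,
\(\Lambda/g\Lambda\) is a domain. An element \(\pi_g\in D\) congruent to \(g\) modulo
\(g^2\) generates \(g\Lambda\), so it is prime in \(D\). Every nonzero element of \(D\) is
a product of such primes and a unit of \(\Lambda\). That unit lies in \(K\), so it is
a unit of \(D\). Thus \(D\) is factorial. Take \(\pi=\pi_x\).
\end{proof}

Let \(Q\) be the maximal ideal of \(D\), and let \(T\subseteq D\) be the preimage of
\(\ell[[\Delta]]\subseteq k=D/Q\). Then \(T\) is local and integrally closed, \(Q\) is
divided, \(T/Q=\ell[[\Delta]]\), and \(T_Q=D\). The next proposition therefore
completes the proof of Theorem~\ref{thm:examples}. The last two paragraphs of its
proof adapt the argument of \cite{Tran}, with Morita duality in place of Matlis
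duality.

\begin{proposition}\label{prop:realize}
The ring \(T\) is the normalization of a local divisorial domain.
\end{proposition}

\begin{proof}
Every nonzero ideal of \(T\) contains \(cD\) for some \(0\ne c\in Q\). The ring \(T/cD\)
is a \(V_0\)-subalgebra of some \(V[x]/(g)\), so it is a \(V_0\)-submodule of a finite
power of \(\Frac V_0\). Hence each proper quotient of \(T\) is linearly compact. Its
ideals are generated by at most \(\lambda\) elements, so there are at most
\(\kappa^\lambda=\kappa\) of them.

Let \(E\) be the injective hull of the residue field of \(T\). It is the union of its
submodules \(E[c]=\{e\mid ce=0\}\), where \(c\) runs over the nonzero nonunits. The
module \(E[c]\) is the injective hull of the residue field over \(A=T/cT\). Over a
linearly compact local ring, every endomorphism of this hull is multiplication by
a unique scalar \cite{Muller,Anh}. Thus
\begin{equation}\label{eq:morita}
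    \End_A(E[c])=A .
\end{equation}
So elements of \(E[c]\) with the same annihilator are multiples of each other. It
follows that \(|E|\le\kappa\).

The \(K\)-space \(\Omega_{K/\F_p}\) has dimension \(\kappa\). Hence \(T\) has \(\kappa\)
elements whose differentials freely generate a submodule of \(\Omega_{T/\F_p}\). Map
this set of differentials onto \(E\), and extend linearly to \(\Omega_{T/\F_p}\) by
injectivity. We obtain a surjective derivation \(\delta:T\to E\). Its kernel \(R\)
contains \(T^p\), so \(T\) is integral over \(R\) and \(R\) is local. Given \(s\in T\),
choose \(a\ne0\) with \(a\delta(s)=0\). Then \(a^p\) and \(a^ps\) lie in \(R\). Therefore
\(\overline R=T\).

Let \(c\) be a nonzero nonunit of \(R\), and put \(B=R/cR\) and \(A=T/cT\). Since \(E\) is
divisible, multiplication by \(c\) on \(0\to R\to T\to E\to0\) gives an exact sequence
\[
     0\longrightarrow E[c]\longrightarrow B\longrightarrow A\longrightarrow0 .
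\]
The kernel \(J\simeq E[c]\) is killed by \(cT\cap R\), so \(J^2=0\). Let \(W\) be the
injective hull of the residue field of \(B\), and \(W_0\) the submodule killed by
\(J\). Then \(W_0\simeq E[c]\simeq J\). Extend an isomorphism \(J\to W_0\) to
\(f:B\to W\). The induced map
\[
     A=B/J\longrightarrow W/W_0\simeq\Hom_B(J,W)=\Hom_A(J,W_0)
\]
sends \(1\) to that isomorphism, so it is bijective by \eqref{eq:morita}. Hence \(f\)
is bijective and \(B\) is an injective cogenerator. Every ideal of \(B\) is therefore
the annihilator of an ideal. Equivalently, every ideal of \(R\) containing \(c\) has
the form \((cR:H)\) for an ideal \(H\) containing \(c\). Such ideals are divisorial,
and \(c\) was arbitrary.
\end{proof}

\begingroup
\raggedright
\endgroup
\end{document}
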